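\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{natbib}
\usepackage[bookmarks=false]{hyperref}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the quenched central limit theorem\\
  on the backbone of an oriented percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
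\maketitle

\begin{abstract}
  \noindent
  Birkner, \v Cern\'y, Depperschmidt and Gantert proved a quenched central
  limit theorem for the directed random walk on the backbone of supercritical
  oriented percolation. We give a short proof, which is the same in all
  dimensions and yields the functional form of the theorem. When the medium is
  revealed one time layer after another, two walks on the same cluster stay
  close to two martingales in a common filtration. A convexity inequality for
  the difference of these martingales shows that the walks rarely meet. This
  removes the need for joint regeneration times and for a coupling with walks
  on independent clusters.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

The discrete-time contact process is a basic model of a spatial population whose
local density fluctuates. Pick an individual from the stationary population and
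record where its parent, its grandparent and its earlier ancestors lived. After
reversing time, these positions form a directed random walk on the backbone of
oriented percolation, that is, on the set of sites from which an infinite open
path starts.

Seen as a dynamic random environment, the backbone is not elliptic, and each
step of the walk depends on the entire future of the percolation configuration.
Nevertheless \citet{BCDG} showed that the walk obeys a central limit theorem for
almost every configuration, in every dimension and throughout the supercritical
phase. The purpose of this note is to give a simpler proof of their theorem.

The model is as follows. Fix $d\ge1$, let $\norm{\cdot}$ be the $\sup$-norm on
$\R^d$ and let $e_1$ be the first unit vector. Each site $v\in\Z^d\times\Z_+$ is
\emph{open} ($\omega(v)=1$) with probability $p$ and \emph{closed} otherwise,
independently of the others. We call $\Z^d\times\{n\}$ the $n$-th \emph{layer}.
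A \emph{path} moves from a site $(x,n)$ to one of its successors, the elements
of
\[
  U(x,n)\coloneqq\{(y,n+1):\norm{y-x}\le1\}.
\]
The \emph{backbone} $\CC$ consists of the starting sites of infinite paths all
of whose sites are open. Put $o\coloneqq(\mathbf 0,0)$, $B\coloneqq\{o\in\CC\}$
and $\theta=\theta(p)\coloneqq\Pr(B)$. We always assume
$p>p_c\coloneqq\inf\{p:\theta(p)>0\}$, and we write
$\tP\coloneqq\Pr(\,\cdot\mid B)$, with expectation $\tE$.

Let $P_\omega$ and $E_\omega$ denote probability and expectation given $\omega$.
On $B$, the walk $X=(X_n)_{n\ge0}$ is under $P_\omega$ the Markov chain with
$X_0=\mathbf 0$ and
\begin{equation}
  \label{eq:walk}
  P_\omega(X_{n+1}=y\mid X_n=x)=\frac{1}{|U(x,n)\cap\CC|}
  \qquad\text{for }(y,n+1)\in U(x,n)\cap\CC .
\end{equation}
We interpolate $X$ linearly and regard $W^n(t)\coloneqq X_{nt}/\sqrt n$,
$t\in[0,1]$, as an element of $C([0,1],\R^d)$ with the uniform norm. Let $W$ be
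a standard Brownian motion in $\R^d$.

\begin{theorem}[LLN and annealed invariance principle]
  \label{thm:annealed}
  Let $d\ge1$ and $p>p_c$. Then $P_\omega(X_n/n\to\mathbf 0)=1$ for
  $\tP$-a.a.\ $\omega$. Moreover, there is $\sigma\in(0,\infty)$ such that $W^n$
  converges in law under $\tP$ to $\sigma W$.
\end{theorem}

This follows from the regeneration structure of one walk. The main result is
that the averaging over $\omega$ can be dropped.

\begin{theorem}[Quenched invariance principle]
  \label{thm:quenched}
  Let $d\ge1$ and $p>p_c$. For $\tP$-a.a.\ $\omega$, the process $W^n$ converges
  in law under $P_\omega$ to $\sigma W$, with $\sigma$ as in
  Theorem~\ref{thm:annealed}. In particular, for these $\omega$,
  \[
    E_\omega\big[f(X_n/\sqrt n)\big]\xrightarrow{n\to\infty}\int f\,d\Phi
    \qquad\text{for all }f\in C_b(\R^d),
  \]
  where $\Phi$ is the centred normal law with covariance matrix $\sigma^2I_d$.
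\end{theorem}

These statements contain the two main theorems of \citet{BCDG}, where the
functional versions are indicated in remarks. Apart from textbook probability
and the Harris--FKG inequality, we use one outside result: the classical
exponential bound on the height of a finite supercritical cluster. It is a
statement about percolation alone, it underlies the original proof as well, and
it is quoted precisely in Appendix~\ref{sec:app}.

\begin{remark}[Comparison with the original proof]
  \citet{BCDG} observe two walks at their joint regeneration times and couple
  the resulting Markov chain with a pair of walks on independent clusters. At
  such a time both positions are known to lie on the backbone, and this
  knowledge can give the walks a drift when they are close. Controlling these
  periods takes a separation lemma, different coupling arguments for $d\ge3$ and
  $d=2$, and, for $d=1$, an analysis of crossings together with a mixingale
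  inequality and a quantitative martingale CLT. To our knowledge this is still
  the standard route. It is followed by \citet{BDS} for logistic branching
  random walks; see \citet{BG} for a survey and \citet{BBDS} for local limit
  theorems in the present model.

  We condition only on the layers below a deterministic time, so that the future
  of the medium remains i.i.d. In this filtration each walk is a martingale up
  to an error with bounded moments, \emph{wherever the other walk is}. The
  difference of the two martingales keeps fluctuating (Lemma~\ref{lem:fork}).
  Hence, in expectation, it spends only $O(\sqrt N)$ of its first $N$ steps in a
  unit interval (Lemma~\ref{lem:meet}). This way of counting encounters is the
  main new point. It uses only the first coordinate, so the dimension plays no
  role.
\end{remark}

\begin{remark}[Ideas taken from earlier work]
  The remaining ingredients have the following sources.
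  \begin{itemize}
  \item The construction of the walk from random orderings, its regeneration
    times and their use for Theorem~\ref{thm:annealed} are those of
    \citet{BCDG}, who build on \citet{Kuczek} and \citet{Neuhauser}. We prove
    what we need about them. In particular we settle for a stretched exponential
    tail bound, where \citet{BCDG} have an exponential one.
  \item Passing from an annealed to a quenched invariance principle by a
    variance bound along a geometric sequence is the method of
    \citet[Lemma~4.1]{BS}.
  \item Martingale differences are used to bound such variances by the number of
    intersections of two walks in \citet{RS05,RS09} and \citet{BZ}, for i.i.d.\
    environments. See also \citet{JR} for environments with independent time
    layers.
  \item The convexity argument in Lemma~\ref{lem:meet} is a discrete form of
    Tanaka's formula for local time.
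  \end{itemize}
\end{remark}

Section~\ref{sec:one} treats a single walk and contains the proof of
Theorem~\ref{thm:annealed}. In Section~\ref{sec:two} we bound the variance of
quenched expectations and deduce Theorem~\ref{thm:quenched}. Constants
$c,C\in(0,\infty)$ may change from line to line. They depend only on $d$, $p$
and any parameter shown as a subscript.

\section{Regeneration of a single walk}
\label{sec:one}

\subsection{The walk as a first path}

Attach to every site $v$ two uniformly random orderings $\pi(v)$ and $\pi'(v)$
of the set of steps $\{-1,0,1\}^d$, all independent of each other and of
$\omega$. The family $\pi'$ will drive a second walk in Section~\ref{sec:two}.
We call $(\omega,\pi,\pi')$ the \emph{configuration}, keep the symbol $\Pr$ for
its law, and set
\[
  \GG_n\coloneqq\sigma\big(\omega(v),\pi(v),\pi'(v):
  v\in\Z^d\times\{0,\dots,n-1\}\big).
\]

A path is \emph{admissible} if each of its steps starts at an open site; the
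last site of a finite path may be closed. Let $\ell(v)$ be the supremum of the
lengths of admissible paths from $v$. Then $v\in\CC$ if and only if
$\ell(v)=\infty$, and $\{\ell(x,n)\ge r\}\in\GG_{n+r}$. The classical estimate
from Appendix~\ref{sec:app} reads
\begin{equation}
  \label{eq:tail}
  \Pr(r\le\ell(o)<\infty)\le e^{-cr},\qquad r\ge0 .
\end{equation}

Paths with the same starting site and length are ordered lexicographically: if
two of them first part at $v$, then $\pi(v)$ decides which comes first. On
$A_n\coloneqq\{\ell(o)\ge n\}$, let $\gamma_n$ be the first admissible path of
length $n$ from $o$, and let $z_n=(Z_n,n)$ be its endpoint. The event $A_n$ and
the path $\gamma_n$ are $\GG_n$-measurable. Let $\vartheta_n$ denote the
configuration in the layers $n,n+1,\dots$, translated so that $z_n$ becomes $o$.
Since the layers are independent,
\begin{equation}
  \label{eq:fresh}
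  \text{on $A_n$, the conditional law of $\vartheta_n$ given $\GG_n$ is $\Pr$.}
\end{equation}

On $B$ there is a first infinite admissible path $\gamma_\infty$ from $o$: at
each site it takes the first step that leads into $\CC$. Every step uses an
ordering from a new layer, so given $\omega$ this path has the law
\eqref{eq:walk}. We identify a path from $o$ with the sequence of its spatial
positions and take $X\coloneqq\gamma_\infty$ from now on.

\subsection{Regeneration times and the annealed limit}

We call $t\ge0$ a \emph{regeneration time} if $A_t$ occurs and $z_t\in\CC$. This
implies $B$, and on $B$ the time $0$ is a regeneration time. We write
$\gamma\oplus w$ for the path that follows $\gamma$ and then makes the steps of
$w$, and we say that such a path \emph{extends} $\gamma$.

\begin{lemma}
  \label{lem:paths}
  Suppose that $t$ is a regeneration time.
  \begin{itemize}
  \item[(a)] For $0\le m\le\infty$ we have
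    $\gamma_{t+m}=\gamma_t\oplus(\gamma_m\circ\vartheta_t)$. In particular,
    $X=\gamma_t\oplus(X\circ\vartheta_t)$.
  \item[(b)] If $s\le t\le u$, then $s$ is a regeneration time if and only if
    $\gamma_u$ extends $\gamma_s$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The concatenation in (a) exists and is admissible, because $z_t\in\CC$. It is
  the first among the admissible paths of its length that extend $\gamma_t$.
  Every other admissible path of that length comes later already on account of
  its first $t$ steps. This proves (a), and (a) applied to $s$ gives ``only if''
  in (b). Conversely, if $\gamma_u$ extends $\gamma_s$, then so does its initial
  piece $\gamma_t$. Thus an admissible path leads from $z_s$ to $z_t\in\CC$, and
  $z_s\in\CC$.
\end{proof}

On $B$, let $n^-$ be the last regeneration time in $[0,n]$ and $n^+$ the first
one in $(n,\infty)$, with $n^+=\infty$ if there is none. Events involving
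$n^\pm$ are understood to be subsets of $B$.

\begin{lemma}[Gaps and renewal property]
  \label{lem:regen}
  Let $n\ge0$.
  \begin{itemize}
  \item[(a)] For all $L\ge1$ we have $\Pr(n^+-n^->L)\le Ce^{-c\sqrt L}$.
  \item[(b)] For $t>n$, $A\in\GG_t$ and bounded measurable $\varphi$,
    \[
      \E\big[\varphi(\vartheta_t);\,A\cap\{n^+=t\}\big]
      =\tE[\varphi]\;\Pr\big(A\cap\{n^+=t\}\big).
    \]
  \end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:annealed}]
  Work under $\tP$ and let $0=T_0<T_1<\cdots$ be the regeneration times. By
  Lemma~\ref{lem:regen} with $n=0$, the time $T_1$ has moments of all orders,
  and $\vartheta_{T_1}$ has law $\tP$ and is independent of $(T_1,X_{T_1})$. By
  Lemma~\ref{lem:paths}(a), the steps and regeneration times after $T_1$ are
  those of the configuration $\vartheta_{T_1}$. Hence the pairs
  \[
    (\tau_i,Y_i)\coloneqq(T_i-T_{i-1},\,X_{T_i}-X_{T_{i-1}}),\qquad i\ge1,
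  \]
  are i.i.d., and $\norm{Y_i}\le\tau_i$. The law of $Y_1$ is invariant under
  permutations and sign changes of the coordinates, so $Y_1$ is centred and its
  covariance matrix is a multiple of $I_d$. The multiple is positive, because
  $Y_1=e_1$ when $o$ is open, $\pi(o)$ ranks $e_1$ first and $(e_1,1)\in\CC$.

  Let $V_n\coloneqq\max\{i:T_i\le n\}$. Almost surely $V_n/n\to1/\tE[\tau_1]$
  and
  \[
    \max_{m\le n}\norm{X_m-(Y_1+\dots+Y_{V_m})}\le\max_{i\le n+1}\tau_i
    =o(\sqrt n).
  \]
  The strong law for $(Y_i)$ gives $X_n/n\to\mathbf 0$ $\tP$-a.s., which is the
  first claim by Fubini's theorem. Donsker's theorem and a random change of time
  \citep[Section~14]{Billingsley} give the second, with
  $\sigma^2=\tE[(Y_1\cdot e_1)^2]/\tE[\tau_1]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:regen}}

(a) Fix integers $m\ge0$ and $r\ge1$, and put $t_j\coloneqq m+jr$. Suppose that
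$B$ occurs and $[m,m+r^2)$ contains no regeneration time. Then for each
$j=0,\dots,r-1$ the event $A_{t_j}$ occurs and $\ell(z_{t_j})<\infty$. By
\eqref{eq:fresh} and \eqref{eq:tail}, the probability that
$r\le\ell(z_{t_j})<\infty$ for one of these $j$ is at most $re^{-cr}$. Otherwise
all the events $A_{t_j}\cap\{\ell(z_{t_j})<r\}$ occur. The $j$-th of them lies
in $\GG_{t_{j+1}}$, and by \eqref{eq:fresh} its conditional probability given
$\GG_{t_j}$ is at most $1-\theta$. Therefore
\[
  \Pr\big(B,\ \text{no regeneration time in }[m,m+r^2)\big)
  \le re^{-cr}+(1-\theta)^r .
\]
If $n^+-n^->2r^2$, then one of $(n-r^2,n]$ and $(n,n+r^2]$ is contained in
$(n^-,n^+)$. Taking $r=\lfloor\sqrt{L/2}\rfloor$ for $L\ge2$ proves (a).

(b) By Lemma~\ref{lem:paths}(b),
\[
  \{n^+=t\}=A_t\cap
  \{\gamma_t\text{ extends none of }\gamma_{n+1},\dots,\gamma_{t-1}\}
  \cap\{\vartheta_t\in B\}.
\]
The first two events on the right lie in $\GG_t$, so the claim follows from
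\eqref{eq:fresh}. \qed

\section{Two walks on the same cluster and the quenched limit}
\label{sec:two}

Let $\LL_N$ be the set of real functions $f$ of an infinite path from $o$ such
that
\[
  \tE[f(X)]=0\qquad\text{and}\qquad
  |f(w)-f(\bar w)|\le\max_{m\le N}\norm{w_m-\bar w_m}
  \quad\text{for all }w,\bar w .
\]
Such functions are bounded by $2N$. Theorem~\ref{thm:quenched} will follow from
the next estimate.

\begin{proposition}[Variance bound]
  \label{prop:var}
  For $\varepsilon\in(0,1)$, $N\ge1$ and $f\in\LL_N$,
  \[
    \tE\Big[\big(E_\omega[f(X)]\big)^2\Big]\le C_\varepsilon N^{1/2+\varepsilon}.
  \]
\end{proposition}

For $p=1$ the environment is deterministic and the left-hand side vanishes. We
therefore assume $p<1$ in Subsections~\ref{ss:mart} and~\ref{ss:meet}. A prime
marks an object built from $(\omega,\pi')$ in place of $(\omega,\pi)$. Thus $X$
and $X'$ are independent under $P_\omega$, and they share the events $A_n$ and
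$B$.

\subsection{Revealing the medium layer by layer}
\label{ss:mart}

For $f\in\LL_N$ consider the martingale
\[
  M_n\coloneqq\E[f(X)\ind{B}\mid\GG_n],\qquad
  \Delta_n\coloneqq M_{n+1}-M_n,\qquad n\ge0,
\]
which starts at $M_0=0$. For a deterministic finite path $\gamma$ from $o$ let
$g(\gamma)\coloneqq\tE[f(\gamma\oplus X)]$, and put
\[
  H_n\coloneqq g(\gamma_{n^+})\ind{B}-g(\gamma_n)\ind{A_n}.
\]

\begin{lemma}[Martingale approximation]
  \label{lem:mart}
  For all $n\ge0$ and $q\ge1$ we have $\E|H_n|^q\le C_q$ and
  \begin{equation}
    \label{eq:mart}
    M_n=g(\gamma_n)\ind{A_n}+\E[H_n\mid\GG_n],\qquad
    \Delta_n=\E[H_n\mid\GG_{n+1}]-\E[H_n\mid\GG_n].
  \end{equation}
  In particular, $\E[\Delta_n^2]\le C$ and $\E[M_n^2]\le Cn$. The constants do
  not depend on $N$ or $f$.
\end{lemma}

\begin{proof}
  Let $t>n$ and $A\in\GG_{n+1}\subset\GG_t$. Decomposing according to the value
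  of $\gamma_t$ and using Lemmas~\ref{lem:paths}(a) and~\ref{lem:regen}(b), we
  get
  \[
    \E\big[f(X);\,A\cap\{n^+=t\}\big]=\E\big[g(\gamma_t);\,A\cap\{n^+=t\}\big].
  \]
  Summing over $t$ gives $M_{n+1}=\E[g(\gamma_{n^+})\ind{B}\mid\GG_{n+1}]$, and
  \eqref{eq:mart} follows.

  Inserting one step into a path changes its position at any given time by at
  most $2$. So appending a step to $\gamma$ changes $g(\gamma)$ by at most $2$.
  On $B$, both $\gamma_n$ and $\gamma_{n^+}$ extend $\gamma_{n^-}$, whence
  \begin{equation}
    \label{eq:H}
    |H_n|\le4(n^+-n^-)\qquad\text{on }B.
  \end{equation}
  On $A_n\setminus B$ we have $|H_n|\le2n$, since $g(\gamma_0)=0$, and off $A_n$
  we have $H_n=0$. The moment bounds now follow from Lemma~\ref{lem:regen}(a)
  and \eqref{eq:tail}.
\end{proof}

The increments of $M$ and $M'$ are almost uncorrelated unless $Z_n$ and $Z'_n$
are close.

\begin{lemma}[Decorrelation]
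  \label{lem:decor}
  For integers $n\ge L\ge1$,
  \[
    \E[\Delta_n\Delta'_n]\le
    CL^2\,\Pr\big(A_n,\ \norm{Z_n-Z'_n}\le6L\big)+Ce^{-c\sqrt L}.
  \]
\end{lemma}

\begin{proof}
  We replace $H_n$ by a local version $\widehat H$. On $A_n$, consider the
  column
  \[
    Q\coloneqq\{(x,j):j\ge n,\ \norm{x-Z_n}\le3L\}.
  \]
  Close all sites outside $Q$ in the layers $n,n+1,\dots$, and let
  $\widehat\gamma_m$ be the first admissible path of length $m$ from $o$ in this
  modified configuration. If $\widehat\gamma_{n+L}$ exists, let $t$ be the least
  $m\in(n,n+L]$ such that $\widehat\gamma_{n+L}$ extends $\widehat\gamma_m$, and
  let $\widehat H$ be $g(\widehat\gamma_t)-g(\gamma_n)$ truncated to $[-4L,4L]$.
  In all other cases, including off $A_n$, let $\widehat H\coloneqq0$. Orderings
  at closed sites are never used, so $\widehat H$ is determined by $\GG_n$ and
  the configuration in $Q$.

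  We claim that $\widehat H=H_n$ on $\{n^+-n^-\le L\}$. On this event each
  $\gamma_m$ with $n\le m\le n+L$ passes through $z_{n^-}$ and afterwards stays
  within distance $2L$ of $Z_{n^-}$, hence within distance $3L$ of $Z_n$. It
  thus remains admissible after the modification, which creates no new
  admissible paths. So $\widehat\gamma_m=\gamma_m$ for these $m$. Now $t=n^+$ by
  Lemma~\ref{lem:paths}(b), and the truncation has no effect by \eqref{eq:H}.
  This proves the claim.

  Off $A_n$ both variables vanish, and $\Pr(A_n\setminus B)\le e^{-cL}$. Hence
  $\Pr(\widehat H\ne H_n)\le Ce^{-c\sqrt L}$ by Lemma~\ref{lem:regen}(a). Put
  $\widehat\Delta\coloneqq\E[\widehat H\mid\GG_{n+1}]-\E[\widehat H\mid\GG_n]$.
  By Lemma~\ref{lem:mart} and the Cauchy--Schwarz inequality,
  \[
    \E\big[(\Delta_n-\widehat\Delta)^2\big]\le\E\big[(H_n-\widehat H)^2\big]
    \le CL^2\,\Pr(\widehat H\ne H_n)^{1/2}\le Ce^{-c\sqrt L}.
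  \]
  The same holds with primes, so
  $\E[\Delta_n\Delta_n']\le\E[\widehat\Delta\widehat\Delta']+Ce^{-c\sqrt L}$.

  The variables $\widehat\Delta$ and $\widehat\Delta'$ are bounded by $8L$ and
  vanish off $A_n$. Given $\GG_n$, they are centred functions of the
  configuration in the bottom layers of $Q$ and $Q'$, respectively. If
  $\norm{Z_n-Z_n'}>6L$, these columns are disjoint, and therefore
  $\E[\widehat\Delta\widehat\Delta'\mid\GG_n]=0$.
\end{proof}

\subsection{Counting encounters}
\label{ss:meet}

In this subsection we take $f(w)=w_N\cdot e_1$ and set
$D_n\coloneqq M_n-M'_n$. By symmetry $\tE[X_m]=\mathbf 0$ for all $m$. Thus
$f\in\LL_N$, and $g(\gamma_n)=Z_n\cdot e_1$ for $n\le N$. By
Lemma~\ref{lem:mart}, $(D_n)$ is a $(\GG_n)$-martingale with
\begin{equation}
  \label{eq:D}
  \E[D_n^2]\le Cn,\qquad
  \E\big[|D_n-(Z_n-Z'_n)\cdot e_1|^q;\,A_n\big]\le C_q,\qquad n\le N.
\end{equation}
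We first show that $D$ cannot stand still. The reason is that the cluster may
fork at $z_n$, and the branch chosen by $X$ has no influence on $X'$.

\begin{lemma}[Fluctuations]
  \label{lem:fork}
  There are an integer $h\ge1$ and $\delta>0$, depending only on $d$ and $p$,
  such that for $0\le n\le N-h$,
  \[
    \E\big[|D_{n+h}-D_n|\bigm|\GG_n\big]\ge4\delta\qquad\text{on }A_n.
  \]
\end{lemma}

\begin{proof}
  \emph{Step 1.} Requiring a second site to lie on the backbone creates only a
  bounded bias: there is $K=K(d,p)<\infty$ such that
  \begin{equation}
    \label{eq:bias}
    \big|\E\big[X_m\cdot e_1;\,B\cap\{(y,0)\in\CC\}\big]\big|\le K
    \qquad\text{for all }m\ge0,\ y\in\Z^d.
  \end{equation}
  Indeed, consider the martingale $M$ with $m$ in place of $N$. Since
  $\E[X_m\cdot e_1;B]=0$, we may replace $\{(y,0)\in\CC\}$ by its complement,
  which is the disjoint union of the events $\{\ell(y,0)=j\}\in\GG_{j+1}$. By
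  the Cauchy--Schwarz inequality, Lemma~\ref{lem:mart} and \eqref{eq:tail}, the
  left-hand side of \eqref{eq:bias} is thus at most
  \[
    \sum_{j\ge0}\big|\E[M_{j+1};\,\ell(y,0)=j]\big|
    \le\sum_{j\ge0}C\sqrt{j+1}\,e^{-cj}\eqqcolon K .
  \]

  \emph{Step 2.} Fix an integer $k>K/\theta^2$ and let $h\coloneqq k+1$. We
  argue on $A_n$, conditionally on $\GG_n$. Let $F\in\GG_{n+h}$ be the event
  that
  \begin{itemize}
  \item the sites $(Z_n\pm je_1,n+j)$ with $0\le j<k$ are open, and
  \item the sites $(Z_n+x,n+j)$ with $\norm{x}\le j\le k$ and $x\ne\pm je_1$ are
    closed.
  \end{itemize}
  As $p<1$, its conditional probability is a constant $\rho>0$. On $F$, an
  infinite open path from $z_n$ must follow one of two straight branches, whose
  tips are $v_\pm\coloneqq(Z_n\pm ke_1,n+k)$. Note that $F$ does not involve the
  tips themselves. By the Harris--FKG inequality, the event
  $J\coloneqq\{v_+\in\CC,\,v_-\in\CC\}$ has conditional probability at least
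  $\theta^2$.

  Let $\eta\coloneqq1$ if $\pi(z_n)$ ranks $e_1$ before $-e_1$, and
  $\eta\coloneqq-1$ otherwise. Reversing the ordering $\pi(z_n)$ preserves the
  conditional law of the configuration and changes the sign of $\eta$. It does
  not affect $\omega$, $X'$, $Z_n$ or $D_n$. On $(F\cap B)\setminus J$ it does
  not affect $X$ either, because there $z_n$ has at most one successor in $\CC$.
  Since $\eta\ind{F}$ is $\GG_{n+h}$-measurable and $F\cap J\subset B$, this
  gives
  \begin{equation}
    \label{eq:flip}
    \begin{split}
      \E\big[\eta\ind{F}(D_{n+h}-D_n)\bigm|\GG_n\big]
      &=\E\big[\eta\ind{F\cap B}\,(X_N-X'_N)\cdot e_1\bigm|\GG_n\big]\\
      &=\E\big[\eta\ind{F\cap J}\,(X_N-Z_n)\cdot e_1\bigm|\GG_n\big].
    \end{split}
  \end{equation}
  On $F\cap J$ the time $n$ is a regeneration time. So $X$ passes through $z_n$
  and then through the tip selected by $\eta$, and
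  \[
    \eta\,(X_N-Z_n)\cdot e_1=k+\eta\,(X_N-X_{n+k})\cdot e_1 .
  \]
  The event $J$ and the first infinite admissible paths from $v_\pm$ depend only
  on the configuration at $v_\pm$ and above layer $n+k$. Given $\GG_n$, they are
  therefore independent of $(\ind{F},\eta)$. Applying \eqref{eq:bias} at the
  selected tip, with $m=N-n-k$, we find that \eqref{eq:flip} is at least
  $\rho(k\theta^2-K)\eqqcolon4\delta>0$. As $|\eta\ind{F}|\le1$, the lemma
  follows.
\end{proof}

\begin{lemma}[Number of encounters]
  \label{lem:meet}
  For all $N,L,q\ge1$,
  \[
    \sum_{n<N}\Pr\big(A_n,\ \norm{Z_n-Z'_n}\le6L\big)
    \le CL\sqrt N+C_qNL^{-q}.
  \]
\end{lemma}

\begin{proof}
  Fix $a\in\R$. By Jensen's inequality,
  \[
    \E\big[|D_{n+h}-a|\bigm|\GG_n\big]-|D_n-a|\ge0 .
  \]
  If $n\le N-h$, then on $A_n\cap\{|D_n-a|\le\delta\}$ the left-hand side is at
  least $2\delta$, by Lemma~\ref{lem:fork} and the triangle inequality. With
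  $u_n\coloneqq\E|D_n-a|-|a|$ we obtain
  \[
    2\delta\,\Pr\big(A_n,\ |D_n-a|\le\delta\big)\le u_{n+h}-u_n,
    \qquad0\le n\le N-h.
  \]
  The sum over $n$ telescopes, leaving at most $2h$ terms, and
  $|u_n|\le\E|D_n|\le C\sqrt N$ for $n\le N$ by \eqref{eq:D}. Hence, uniformly
  in $a$,
  \[
    \sum_{n<N}\Pr\big(A_n,\ |D_n-a|\le\delta\big)\le C\sqrt N .
  \]
  Covering $[-7L,7L]$ by at most $CL$ intervals of length $2\delta$ yields
  $\sum_{n<N}\Pr(A_n,\,|D_n|\le7L)\le CL\sqrt N$. Finally, by \eqref{eq:D} and
  Markov's inequality, for $n<N$,
  \[
    \Pr\big(A_n,\ \norm{Z_n-Z'_n}\le6L,\ |D_n|>7L\big)\le C_qL^{-q}. \qedhere
  \]
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:var} and Theorem~\ref{thm:quenched}}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
  Let $p<1$ and let $f\in\LL_N$ be arbitrary again. On $B$ the path
  $\gamma_{N^+}$ is an initial piece of $X$ of length greater than $N$, so
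  $g(\gamma_{N^+})=f(X)$. By Lemma~\ref{lem:mart}, the remainder
  $f(X)\ind{B}-M_N=H_N-\E[H_N\mid\GG_N]$ therefore has second moment at most
  $C$. The conditional independence of $X$ and $X'$ and the orthogonality of
  martingale increments give
  \[
    \theta\,\tE\Big[\big(E_\omega[f(X)]\big)^2\Big]
    =\E\big[f(X)f(X')\ind{B}\big]\le C+\sum_{n<N}\E[\Delta_n\Delta'_n].
  \]
  We bound the terms with $n<L$ by Lemma~\ref{lem:mart}, and the others by
  Lemmas~\ref{lem:decor} and~\ref{lem:meet}. The right-hand side is then at most
  \[
    CL+CL^3\sqrt N+C_qNL^{2-q}+CNe^{-c\sqrt L}.
  \]
  Now take $L=\lceil N^{\varepsilon/3}\rceil$ and $q=2+3/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
  Let $\Psi$ be a bounded $1$-Lipschitz function on $C([0,1],\R^d)$. As a
  function of the path $X$, the variable $\sqrt N\,(\Psi(W^N)-\tE[\Psi(W^N)])$
  belongs to $\LL_N$. Proposition~\ref{prop:var} with $\varepsilon=1/4$ gives
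  \[
    \tE\Big[\big(E_\omega[\Psi(W^N)]-\tE[\Psi(W^N)]\big)^2\Big]\le CN^{-1/4}.
  \]
  This is summable along $N=2^j$. Together with Theorem~\ref{thm:annealed} it
  shows that $E_\omega[\Psi(W^{2^j})]\to\E[\Psi(\sigma W)]$ for $\tP$-a.a.\
  $\omega$. On a separable metric space, countably many such $\Psi$ determine
  weak convergence. So for $\tP$-a.a.\ $\omega$, the sequence $W^{2^j}$
  converges in law under $P_\omega$ to $\sigma W$.

  Fix such an $\omega$. For $n\ge1$ let $N_n$ be the least power of $2$ with
  $N_n\ge n$, and let $s_n\coloneqq n/N_n\in[1/2,1]$. Then
  \[
    W^n=S(s_n,W^{N_n}),\qquad\text{where }S(s,w)(t)\coloneqq s^{-1/2}w(st).
  \]
  The map $S$ is continuous on $[1/2,1]\times C([0,1],\R^d)$. Every subsequence
  has a further subsequence along which $s_n$ tends to some $s$. Along it, $W^n$
  converges in law under $P_\omega$ to $S(s,\sigma W)$, which has the law of
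  $\sigma W$ by Brownian scaling. Hence the whole sequence converges. Evaluating
  at $t=1$ gives the last assertion of the theorem.
\end{proof}

\appendix

\section{The percolation estimate}
\label{sec:app}

Let $\tau$ be the extinction time of the discrete-time contact process started
from one site. That is, $\tau$ is the least $n\ge1$ for which there is no path
from $o$ to layer $n$ whose sites other than $o$ are all open, and $\tau=\infty$
if there is no such $n$. We use the following published result.

\begin{quote}
  \emph{For every $d\ge1$ and $p>p_c$ there is $c>0$ such that
    $\Pr(r\le\tau<\infty)\le e^{-cr}$ for all $r\ge1$.}
\end{quote}

This is the first bound in \citet[Theorem~4.3 of the arXiv version]{HS}, applied
to the neighbourhood $\{-1,0,1\}^d\times\{1\}$. Since $\ell(o)=\tau$ when $o$ is
open and $\ell(o)=0$ otherwise, \eqref{eq:tail} follows.

The estimate is much older than this reference. See \citet{Durrett} for planar
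oriented percolation, and \citet[Theorem~I.2.30]{Liggett} for the contact
process in any dimension, where it is derived from the block construction of
\citet{BezGri}. The appendix of \citet{BCDG} transfers that derivation to
discrete time. We claim no simplification of this step; the arguments above
replace Sections~2 and~3 of their paper.

\end{document}
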